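\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\kom}{\mathcal{K}}
\newcommand{\ope}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\grad}{\hat\otimes}
\newcommand{\Nul}{\mathrm{N}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\SF}{sf}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Spectral Flow and the Kasparov Product]{Von Neumann Spectral Flow and the Kasparov Product: a Short Proof}
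\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Abstract}}
We give a short proof of the theorem of Kaad, Nest and Rennie that, for a unital von Neumann spectral triple $(\A,H,\D)$ and a unitary $u\in\A$, the product $[u]\grad_A[\D]$ computes the spectral flow from $\D$ to $u^*\D u$. The $C^*$-algebraic and semifinite versions are included.

Naturality shows that the product is a universal integer multiple of the spectral flow. A winding number on the boundary of a square shows that the integer is $1$.

\tableofcontents

\section{Introduction}

In \cite{KNR}, Kaad, Nest and Rennie extended Phillips' spectral flow \cite{Ph,Ph1} to an arbitrary norm closed ideal $J$ of a von Neumann algebra, with values in $K_0(J)$. Their main theorem is the identity
\[
\SF(\D,u^*\D u)=[u]\grad_A[\D],
\]
which they also refine to $\sigma$-unital subalgebras of $J$ and apply to the numerical spectral flow of a semifinite spectral triple. We prove all three statements under the original hypotheses.

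It is easy to express the spectral flow as the index of a Toeplitz operator $pup$. The substance of the theorem is that the Kasparov product equals the same index, and several proofs of this are known. In \cite{KNR} one stabilises, replaces $u$ by the exponential of a multiplier, and computes an operator which is homotopic to the product by \cite[Proposition 18.10.1]{Black}. One may instead invoke the theorem that the boundary maps of a semisplit extension are Kasparov products, \cite{K}, \cite[Section 19.5]{Black}, which rests on Bott periodicity and the exact sequences of $KK$-theory. For pairings with $K$-homology, van den Dungen \cite[Appendix B]{vdD} suspends $u$ and uses the unbounded product, associativity and graded commutativity; see also \cite{vdD2}. Lee \cite{Lee} treats scalar coefficients in the picture $K_1(A)=KK(C_0(\rr),A)$. There the product is a pull-back, but the comparison with the picture used in \cite{KNR} requires Bott periodicity in $KK$-theory.

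Our proof does not construct a representative of the given product at all. The product depends only on a unitary and a selfadjoint contraction, so we may work in the universal $C^*$-algebra generated by two such elements. There it lies in the kernel of a map of $K_0$-groups, and this kernel is generated by the Toeplitz index. It remains to find one integer, and for this we can use an example in which everything commutes. From $KK$-theory we need only the definitions and the functoriality of the objects which occur in the statement.

The method of a universal example is borrowed. Nistor \cite{Nis} used a universal extension to compare the index map with the boundary map in cyclic cohomology, and Elliott \cite{Ell} showed that naturality essentially determines the index map. What we contribute is its application to the odd product, together with the commutative test case. The analysis in Section \ref{flow} is a shortened form of arguments in \cite{BJ,CP,KNR}, and we claim no new idea there.

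Section \ref{flow} identifies the spectral flow with an index. Section \ref{product} contains the main theorem, for the von Neumann and $C^*$-spectral flows at once, and Section \ref{numerical} applies a trace. The Appendix, which does not depend on any result about spectral triples, fixes our conventions in $KK$-theory and carries out the argument just described.

\section{Spectral Flow as an Index}\label{flow}

\subsection{Notation and Definitions}

Let $I$ be a closed ideal in a unital $C^*$-algebra $E$. All quotient maps are written $\pi$. We use the exact sequence
\begin{equation}\label{exact}
K_1(E)\longrightarrow K_1(E/I)\stackrel{\partial}{\longrightarrow}K_0(I)\longrightarrow K_0(E),
\end{equation}
and for $S\in M_n(E)$ with $\pi(S)$ unitary we put $\Ind_I(S)=\partial[\pi(S)]$. If $h:E\to E'$ is a unital $*$-homomorphism which takes $I$ into an ideal $I'$, then
\begin{equation}\label{natural}
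h_*\Ind_I(S)=\Ind_{I'}(h(S)).
\end{equation}
In particular $\Ind_I(S)$ may equally be computed in the multiplier algebra $\ope(I)$. For a partial isometry $v$ with $\pi(v)$ unitary we have $\Ind_I(v)=[1-v^*v]-[1-vv^*]$. For these facts see \cite[Chapter 9]{RLL}.

From now on $N$ is a von Neumann algebra on $H$ and $J\subseteq N$ is a norm closed ideal. Write $\Nul(S)$ for the projection onto $\ker S$. If $S\in M_n(N)$ has polar decomposition $v|S|$ and $\pi(S)$ is unitary, then $\pi(|S|)=1$. Hence $\pi(v)=\pi(S)$ and
\begin{equation}\label{kernels}
\Ind_J(S)=[\Nul(S)]-[\Nul(S^*)],
\end{equation}
both projections lying in $M_n(J)$.

The next two definitions are those of \cite{KNR}. Let $\chi$ be the indicator function of $[0,\infty)$.

\begin{definition}\label{sfdef}
Let $(F_t)_{t\in[0,1]}$ be a norm continuous path of selfadjoint elements of $N$, invertible modulo $J$. Choose $0=t_0<\dots<t_n=1$ so that $\|\pi(\chi(F_s)-\chi(F_t))\|<1/2$ whenever $s,t$ lie in the same subinterval, and put $p_k=\chi(F_{t_k})$. The \emph{spectral flow} of the path is
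\begin{equation}\label{sfsum}
\sum_{k=1}^n\Big([(1-p_k)\wedge p_{k-1}]-[(1-p_{k-1})\wedge p_k]\Big)\in K_0(J).
\end{equation}
\end{definition}

\begin{definition}
A \emph{unital von Neumann spectral triple} $(\A,H,\D)$ relative to $(N,J)$ is given by a $*$-subalgebra $\A\subseteq N$ containing $1$ and a selfadjoint operator $\D$ affiliated with $N$, subject to two conditions. Each $a\in\A$ preserves $\Dom\D$ and has bounded commutator with $\D$, and $(\D-\lambda)^{-1}\in J$ for $\lambda\notin\rr$.

Write $F_\D=\D(1+\D^2)^{-1/2}$. For a unitary $u\in\A$, the class $\SF(\D,u^*\D u)$ is the spectral flow of $t\mapsto F_{\D_t}$, where $\D_t=\D+tu^*[\D,u]$.
\end{definition}

We fix such a triple and such a unitary, and set
\[
A=\overline{\A},\qquad F=F_\D,\qquad p=\chi(F),\qquad p_F=\tfrac12(1+F).
\]
We shall check along the way that $\SF(\D,u^*\D u)$ is well defined.

\subsection{The Bounded Transform}

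One estimate handles both commutators and perturbations. It comes from the integral used in \cite{BJ} and \cite[Appendix A]{CP}, split into partial fractions.

\begin{lemma}\label{transform}
Let $D$ and $D'$ be selfadjoint operators affiliated with $N$, the resolvents of $D$ being in $J$. Suppose that $a\in N$ maps $\Dom D$ into $\Dom D'$ and that $D'a-aD$ extends to a bounded operator $c$. Then $c\in N$,
\[
F_{D'}a-aF_D\in J\qquad\text{and}\qquad\|F_{D'}a-aF_D\|\leq\|c\|.
\]
\end{lemma}

\begin{proof}
On $\Dom D$ the operator $c$ commutes with the unitaries of $N'$, so $c\in N$. For $\lambda\notin\rr$ we have
\begin{equation}\label{resolvent}
(D'-\lambda)^{-1}a-a(D-\lambda)^{-1}=-(D'-\lambda)^{-1}c\,(D-\lambda)^{-1}\in J.
\end{equation}
Put $\lambda_s=i\sqrt{1+s^2}$. The functions
\[
f_r(x)=\frac1\pi\int_0^r\Big(\frac1{x-\lambda_s}+\frac1{x+\lambda_s}\Big)\,ds
=\frac2\pi\int_0^r\frac{x\,ds}{1+x^2+s^2}
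\]
are bounded by $1$ and converge pointwise to $x(1+x^2)^{-1/2}$ as $r\to\infty$. So $F_{D'}a-aF_D$ is the strong limit of
\[
f_r(D')a-af_r(D)=-\frac1\pi\int_0^r\sum_{\pm}(D'\pm\lambda_s)^{-1}c\,(D\pm\lambda_s)^{-1}\,ds.
\]
The integrand is a norm continuous $J$-valued function of norm at most $2\|c\|/(1+s^2)$. The right hand side therefore converges in norm to an element of $J$ of norm at most $\|c\|$.
\end{proof}

Take $D=D'=\D$ and $a\in\A$, and pass to the closure. Since also $1-F^2=(\D+i)^{-1}(\D-i)^{-1}$, we obtain
\begin{equation}\label{cycle}
1-F^2\in J\qquad\text{and}\qquad[F,a]\in J\quad\text{for all }a\in A.
\end{equation}

\subsection{The Spectral Flow from $\D$ to $u^*\D u$}

\begin{theorem}\label{sfindex}
The path $F_t=F_{\D_t}$ is norm continuous and invertible modulo $J$, and
\[
\SF(\D,u^*\D u)=\Ind_J(pup+1-p)=\Ind_J(p_Fup_F+1-p_F).
\]
\end{theorem}

\begin{proof}
The operator $u^*[\D,u]=u^*\D u-\D$ extends to a selfadjoint element of $N$. So $\D_t$ is selfadjoint on $\Dom\D$ and affiliated with $N$, and its resolvents are in $J$ by \eqref{resolvent} with $a=1$. Lemma \ref{transform} with $a=1$ gives
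\[
F_t-F_s\in J,\qquad\|F_t-F_s\|\leq|t-s|\,\|[\D,u]\|.
\]
Thus $\pi(F_t)=\pi(F)$, which is a selfadjoint unitary. From $F_t=(2\chi(F_t)-1)|F_t|$ we get $\pi(\chi(F_t))=\pi(p_F)$ for all $t$. By \eqref{cycle} this projection commutes with $\pi(u)$, so the two indices in the statement are defined and equal. Moreover every partition is allowed in Definition \ref{sfdef}.

Take the partition with $n=1$, so that $p_0=p$ and $p_1=u^*pu$. For $S=pup+1-p$ we have
\[
\ker S=\{\xi\in pH:pu\xi=0\},\qquad\ker S^*=\{\xi\in pH:pu^*\xi=0\}.
\]
In other words $\Nul(S)=(1-p_1)\wedge p_0$ and $u^*\Nul(S^*)u=(1-p_0)\wedge p_1$. A projection $q\in J$ is equivalent to $u^*qu$ through $qu\in J$, so \eqref{kernels} finishes the proof.
\end{proof}

\begin{remark}
The sum \eqref{sfsum} is known to be independent of the partition, but for our path this need not be quoted. Given a partition with $n\geq2$, use matrix units $e_{k,l}$, $0\leq k,l<n$, and replace $S$ by
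\[
S=pup_{n-1}\otimes e_{0,n-1}+\sum_{k=1}^{n-1}p_kp_{k-1}\otimes e_{k,k-1}+\sum_{k=0}^{n-1}(1-p_k)\otimes e_{k,k}.
\]
Modulo $J$ this is $\diag(pup+1-p,1,\dots,1)$ times the unitary $p\otimes C+(1-p)\otimes1$ of $M_n(N)$, where $C$ is the cyclic shift. So the index is unchanged. As before, $\Nul(S)$ is the direct sum of the projections $(1-p_k)\wedge p_{k-1}$, and $\Nul(S^*)$ is the direct sum of the projections $(1-p_{k-1})\wedge p_k$, the one with $k=n$ being conjugated by $u$. Hence $\Ind_J(S)$ equals \eqref{sfsum}.
\end{remark}

\section{Spectral Flow as a Kasparov Product}\label{product}

In this section and the next, $A$ is assumed to be separable.

\begin{definition}
A $\sigma$-unital $C^*$-subalgebra $B\subseteq J$ is \emph{admissible} if $AB\subseteq B$, $FB\subseteq B$, and $B$ contains $1-F^2$ and $[F,a]$ for all $a\in A$.
\end{definition}

For such a $B$, left multiplication by $A$ and $F$ on the Hilbert module $B$ is an odd Kasparov module, with class $[\D_B]\in KK^1(A,B)$. These are the coefficient algebras of \cite[Section 5]{KNR}, where the \emph{$C^*$-spectral flow} is defined as
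\[
\SF_B(\D,u^*\D u)=\Ind_B(p_Fup_F+1-p_F)\in K_0(B),
\]
the index being taken in $\ope(B)$. We come to the main theorem.

\begin{theorem}\label{main}
Let $(\A,H,\D)$ be a unital von Neumann spectral triple relative to $(N,J)$, with $A=\overline\A$ separable, and let $u\in\A$ be unitary.
\begin{enumerate}
\item There is a separable admissible algebra.
\item For every admissible $B$, with inclusion $i:B\to J$,
\[
\SF_B(\D,u^*\D u)=[u]\grad_A[\D_B],\qquad
\SF(\D,u^*\D u)=i_*\big([u]\grad_A[\D_B]\big).
\]
\item If $J$ is $\sigma$-unital then it is admissible, and with $[\D]=[\D_J]$,
\[
\SF(\D,u^*\D u)=\partial[\pi(p_Fup_F+1-p_F)]=[u]\grad_A[\D].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{cycle}, the separable algebra $J\cap C^*(A,F)$ is admissible, and so is $J$ when it is $\sigma$-unital.

Let $B$ be admissible. It is an ideal in the unital $C^*$-algebra $E=C^*(A,F,B)\subseteq N$, and Theorem \ref{pairing} of the Appendix gives
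\[
[u]\grad_A[\D_B]=\Ind_B(p_Fup_F+1-p_F).
\]
By \eqref{natural}, applied to $E\subseteq N$, the map $i_*$ sends this class to $\Ind_J(p_Fup_F+1-p_F)$, which is $\SF(\D,u^*\D u)$ by Theorem \ref{sfindex}. This proves (2), and (3) is the case $B=J$.
\end{proof}

\section{Semifinite Spectral Flow}\label{numerical}

Now let $\tau$ be a faithful normal semifinite trace on $N$. The projections of finite trace generate, as a $C^*$-algebra, the ideal $\kom_N$ of $\tau$-compact operators. A \emph{semifinite spectral triple} relative to $(N,\tau)$ is a von Neumann spectral triple relative to $(N,\kom_N)$. Its numerical spectral flow $\SF_\tau(\D,u^*\D u)$ is given by \eqref{sfsum}, with each class $[q]$ replaced by $\tau(q)$, \cite{Ph1,CP}. The following lemma is standard.

\begin{lemma}\label{trace}
There is a unique homomorphism $\tau_*:K_0(\kom_N)\to\rr$ such that $\tau_*[q]=(\tau\otimes\mathrm{Tr})(q)$ for all projections $q\in M_n(\kom_N)$. In particular these projections have finite trace.
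\end{lemma}

\begin{proof}
Since $\tau(e\vee f)\leq\tau(e)+\tau(f)$, the corners $eNe$ with $\tau(e)<\infty$ form a directed family, and their union is dense in $\kom_N$. By continuity of $K$-theory, $K_0(\kom_N)=\varinjlim K_0(eNe)$. The finite traces $\tau|_{eNe}$ are compatible, so there is a unique $\tau_*$ for which the formula holds over all these corners.

For a general $q$, choose $e$ of finite trace with $\|q-(e\otimes1)q\|<1$. Then $e\otimes1$ is injective on the range of $q$, so the partial isometry $v$ in the polar decomposition of $(e\otimes1)q$ has $v^*v=q$ and $vv^*\leq e\otimes1$. As $v=vq\in M_n(\kom_N)$, the projections $q$ and $vv^*$ have the same class and the same trace.
\end{proof}

\begin{theorem}
Let $(\A,H,\D)$ be a unital semifinite spectral triple relative to $(N,\tau)$, with $A$ separable, and let $u\in\A$ be unitary. There is a separable admissible $B\subseteq\kom_N$, and for every admissible $B$,
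\begin{align*}
\SF_\tau(\D,u^*\D u)&=\tau_*\big(\partial[\pi(pup+1-p)]\big)\\
&=\tau\big(\Nul(pup+1-p)\big)-\tau\big(\Nul(pu^*p+1-p)\big)\\
&=\tau_*\big(i_*([u]\grad_A[\D_B])\big).
\end{align*}
\end{theorem}

\begin{proof}
Lemma \ref{trace} gives $\SF_\tau=\tau_*\circ\SF$. Now use Theorem \ref{sfindex}, equation \eqref{kernels} and Theorem \ref{main}.
\end{proof}

\section{Appendix on the Odd Pairing}

In this appendix $A$, $B$, $u$ and $F$ no longer refer to a spectral triple. We keep the notation $p_F=\frac12(1+F)$.

\subsection{Conventions}

We list what is used from $KK$-theory. The sign conventions are those of \cite{KNR}.

Let $A$ be separable and unital, and let $B$ be $\sigma$-unital. An \emph{odd cycle} $(X,\varphi,F)$ consists of a countably generated Hilbert $B$-module $X$, a unital representation $\varphi:A\to\ope(X)$ and a selfadjoint $F\in\ope(X)$ such that $1-F^2$ and all $[F,\varphi(a)]$ are compact. Its class in $KK^1(A,B)=KK(A,B\grad\cc_1)$ is that of the operator $F\grad\varepsilon$ on $X\grad\cc_1$, where $\varepsilon$ is the odd generator of $\cc_1$. Homotopic cycles have the same class, and a cycle with $F=1$ is degenerate and has class zero. We omit $\varphi$ when $A=\cc$. Grade $\cc^2$ with the first summand even and the second odd, and put
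\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
\]

\medskip\noindent
(K1) \emph{The identifications with $K$-theory}, \cite[Section 17.5]{Black}. The natural isomorphisms $KK^1(\cc,B)\cong K_1(B)$ and $KK(\cc,B)\cong K_0(B)$ satisfy
\[
[B,G]\mapsto[e^{\pi i(G+1)}],\qquad
\left[B\otimes\cc^2,\begin{pmatrix}0&T^*\\T&0\end{pmatrix}\right]\mapsto\Ind_B(T).
\]

\medskip\noindent
(K2) \emph{The definition of the product}, \cite[Appendix A]{CS}, \cite[Section 18.4]{Black}. Let $(X_1,G)$ be an odd $\cc$-$A$-cycle and $(X_2,\varphi,F)$ an odd $A$-$B$-cycle. The latter is regarded as an even $(A\grad\cc_1)$-$B$-cycle on $X_2\otimes\cc^2$, with operator $F\sigma_1$ and with $\varepsilon$ acting as $\sigma_2$. The graded tensor product of the modules is then $(X_1\otimes_\varphi X_2)\otimes\cc^2$, on which $G\grad\varepsilon$ acts as $G\sigma_2$. An odd selfadjoint operator $V$ on this module represents the product in $KK(\cc,B)$ if
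\begin{itemize}
\item[(a)] $1-V^2$ is compact;
\item[(b)] $VT_\xi-T_\xi F\sigma_1$ is compact for all $\xi\in X_1$, where $T_\xi\eta=\xi\otimes\eta$;
\item[(c)] $VG\sigma_2+G\sigma_2V\geq0$.
\end{itemize}
Here (b) is the connection condition for the vectors $\xi\grad1$. The condition for $\xi\grad\varepsilon$ follows on multiplying by $\sigma_2$ from the right, and those involving $T_\xi^*$ follow on taking adjoints.

\medskip\noindent
(K3) \emph{Functoriality}, \cite[Section 18.7]{Black}. The product is bilinear, and for $*$-homomorphisms $g$ and $h$,
\[
(g_*\alpha)\grad\beta=\alpha\grad(g^*\beta),\qquad h_*(\alpha\grad\beta)=\alpha\grad(h_*\beta).
\]

\medskip
We also use that the winding number of the determinant identifies $K_1(C(\TT))$ with $\zz$. The coordinate function on $\TT$ is written $z$.

\subsection{Two Natural Classes}

\begin{definition}
A \emph{quadruple} $\X=(E,I,u,F)$ consists of a unital $C^*$-algebra $E$, a $\sigma$-unital closed ideal $I$, a unitary $u\in E$ and a selfadjoint contraction $F\in E$ with $1-F^2\in I$ and $[F,u]\in I$. A \emph{morphism} $h:\X\to\X'$ is a unital $*$-homomorphism $E\to E'$ with $h(I)\subseteq I'$, $h(u)=u'$ and $h(F)=F'$.
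\end{definition}

Let $\varphi_u:C(\TT)\to E$ send $z$ to $u$. Left multiplication makes $(I,\varphi_u,F)$ an odd $C(\TT)$-$I$-cycle. Also $\pi(p_F)$ is a projection commuting with $\pi(u)$, so
\[
W=p_Fu+1-p_F
\]
is unitary modulo $I$. We therefore have two elements of $K_0(I)$,
\[
\kappa(\X)=[z]\grad_{C(\TT)}[I,\varphi_u,F]\qquad\text{and}\qquad\iota(\X)=\Ind_I(W).
\]

\begin{lemma}\label{naturality}
If $h:\X\to\X'$ is a morphism, then $h_*\kappa(\X)=\kappa(\X')$ and $h_*\iota(\X)=\iota(\X')$.
\end{lemma}

\begin{proof}
The second identity is \eqref{natural}. For the first it suffices, by (K3), to show that $h_*[I,\varphi_u,F]=[I',\varphi_{u'},F']$. The left hand side is represented by the restriction of $(I',\varphi_{u'},F')$ to the submodule $\overline{h(I)I'}\cong I\otimes_hI'$. Consider the Hilbert $C([0,1],I')$-module
\[
R=\big\{f\in C([0,1],I'):f(0)\in\overline{h(I)I'}\big\}.
\]
It is generated by the functions $t\mapsto h(e_n)$ and $t\mapsto te_n'$, for countable approximate units $(e_n)$ of $I$ and $(e'_n)$ of $I'$. The algebra $E$ acts on $R$ through $h$. The ideal $I$ acts by compact operators, since for $a,b\in I$ the element $ab^*$ acts as $f\mapsto h(a)\langle h(b),f\rangle$. Hence $(R,\varphi_{u'},F')$ is a homotopy between the two cycles.
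\end{proof}

The only product we have to compute lives on a cylinder. Let $y$ be the coordinate on $[-1,1]$, and put
\[
\X_0=(E_0,I_0,z,y),\qquad E_0=C(\TT\times[-1,1]),\qquad I_0=C_0(\TT\times(-1,1)).
\]

\begin{lemma}\label{cylinder}
We have $\kappa(\X_0)=\iota(\X_0)$, and this class has infinite order.
\end{lemma}

\begin{proof}
Cut the cylinder open by writing $z=e^{\pi i(x+1)}$ with $x\in[-1,1]$. This embeds $E_0$ in $C(Q)$, where $Q=[-1,1]^2$. The algebra $M=C_0((-1,1)^2)$ is an ideal in both $E_0$ and $C(Q)$. Let $j:M\to I_0$ be the inclusion.

By (K1), the class $[z]$ is represented by multiplication by $x$ on the ideal $C_0(-1,1)$ of $C(\TT)$. The tensor product of this module with $I_0$ is $M$. On $M\otimes\cc^2$ put
\[
V=y\,\sigma_1+x\sqrt{1-y^2}\,\sigma_2=\begin{pmatrix}0&\overline T\\T&0\end{pmatrix},
\qquad T=y+ix\sqrt{1-y^2}.
\]
For $\xi\in C_0(-1,1)$, the three expressions in (K2) are multiplication by
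\[
(1-x^2)(1-y^2),\qquad\xi(x)\,x\sqrt{1-y^2}\,\sigma_2,\qquad2x^2\sqrt{1-y^2}.
\]
The first two have entries in $M$ and so are compact, and the third is positive. Thus $V$ represents the product, and (K1) and \eqref{natural} give
\[
\kappa(\X_0)=j_*\Ind_M(T),\qquad\iota(\X_0)=j_*\Ind_M(W),
\]
where $W=\frac12(1+y)z+\frac12(1-y)$ and both indices are taken in $C(Q)$.

These indices depend only on the winding numbers of $T$ and $W$ around $\partial Q$. Traverse $\partial Q$ clockwise, beginning with the top edge. The function $W$ goes once anticlockwise around $\TT$ on the top edge and equals $1$ on the other three. The function $T$ equals $1$ on the top edge, passes through $i$ to $-1$ on the right edge, equals $-1$ on the bottom edge, and returns through $-i$ to $1$ on the left edge. Both winding numbers are $1$, so $\kappa(\X_0)=\iota(\X_0)$.

If $n\,\iota(\X_0)=0$, then by \eqref{exact} the class $n[\pi(W)]\in K_1(E_0/I_0)$ comes from $K_1(E_0)$. Its winding numbers on the two boundary circles of the cylinder must then agree. They are $n$ and $0$, so $n=0$.
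\end{proof}

\subsection{The Formula for the Product}

\begin{theorem}\label{pairing}
Let $B$ be a $\sigma$-unital closed ideal in a unital $C^*$-algebra $E$, and let $A\subseteq E$ be a separable $C^*$-subalgebra containing $1$. Let $F\in E$ be a selfadjoint contraction with $1-F^2\in B$ and $[F,A]\subseteq B$, and let $\beta\in KK^1(A,B)$ be the class given by left multiplication on $B$. For every unitary $u\in A$,
\[
[u]\grad_A\beta=\Ind_B(p_Fup_F+1-p_F).
\]
\end{theorem}

\begin{proof}
Since $[u]=(\varphi_u)_*[z]$, the left hand side is $\kappa(E,B,u,F)$ by (K3). Since $p_Fup_F-p_Fu\in B$, the right hand side is $\iota(E,B,u,F)$. We show that $\kappa=\iota$ for all quadruples.

Let $U$ be the universal unital $C^*$-algebra generated by a unitary and a selfadjoint contraction, which we again call $u$ and $F$. Let $I_U$ be the closed ideal generated by $1-F^2$ and $[F,u]$. These algebras are separable, and the quadruple $\U=(U,I_U,u,F)$ has a morphism to every quadruple.

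The quotient $U/I_U$ is universal for a unitary and a selfadjoint unitary which commute, so it is $C(\TT\times\{1,-1\})$. Its $K_1$-group $\zz^2$ is generated by $[\pi(W)]=(1,0)$ and $[\pi(u)]=(1,1)$, and the second generator comes from $K_1(U)$. By \eqref{exact},
\[
\ker\big(K_0(I_U)\to K_0(U)\big)=\zz\,\iota(\U).
\]

By Lemma \ref{naturality}, the image of $\kappa(\U)$ in $K_0(U)$ is $\kappa(U,U,u,F)$. This vanishes. Indeed $U$ is unital, so all adjointable operators on the module $U$ are compact, and $t\mapsto(1-t)F+t$ is a homotopy to a degenerate cycle. Hence $\kappa(\U)=m\,\iota(\U)$ for some $m\in\zz$.

Lemma \ref{naturality} now gives $\kappa(\X)=m\,\iota(\X)$ for every quadruple $\X$. Taking $\X=\X_0$, we find $m=1$ by Lemma \ref{cylinder}.
\end{proof}

\end{document}
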